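\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\um}{{\mathbf{m}}}
\newcommand{\un}{{\mathbf{n}}}
\newcommand{\uun}{\mathbf{1}}
\newcommand{\res}{\operatorname{res}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

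\begin{document}

\title[Approximation to exponential periods]
{Simultaneous approximation to exponential periods over the adeles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11J13; Secondary 11J61, 11H06, 12H25, 30C10.}
\keywords{adeles, exponential periods, geometry of numbers, Hermite
approximations, $p$-adic differential equations, paths of steepest descent.}

\begin{abstract}
Roy proved that Hermite's approximations to values of the exponential
function are optimal over the adeles, up to a power of their degree $N$.
We extend this to every first order linear differential equation over a
number field with rational exponents and an irregular singular point. In
any dimension, the loss is a dilation by $O(N^2)$ at finitely many places,
and there is no loss at the others. The statement fails without an
irregular point. For the exponential function, the loss is $O(N)$, with an
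Archimedean constant that depends only on the number of exponentials. We
also answer a question of Roy on the length of paths of steepest descent.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Euler summed the divergent series $1-1!+2!-3!+\cdots$ by means of a
continued fraction, and obtained the number
\[
 \cE_\infty=\int_0^\infty\frac{e^{-z}}{1+z}\,dz .
\]
In each field $\bQ_p$, the same series converges to a number $\cE_p$. Its
Pad\'e approximants come close to all these numbers at once \cite{MZ,EMS}.

Hermite's approximations to $(e^{\alpha_1},\dots,e^{\alpha_s})$, for
distinct elements $\alpha_i$ of a number field $K$, behave in a similar way.
They approximate $e^{\alpha_j-\alpha_i}$ in each completion of $K$ where the
series for this number converges. Roy \cite[Th\'eor\`eme 2.3]{Ro1} proved
that they are nearly optimal when all these completions are used. He
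encloses the $s$ approximations attached to a multi-index of sum $N$ in an
adelic convex body defined by the linear forms
\begin{equation}
 \label{eq:forms}
 x_i \quad\text{and}\quad x_ie^{\alpha_j-\alpha_i}-x_j ,
\end{equation}
which do not depend on the multi-index. He shows that the normalized local
volume exceeds the determinant of the approximations by a factor
$O(N^{2s-2})$ at the Archimedean places, $O(N^s)$ at finitely many other
places, and $1$ elsewhere.

We show that this phenomenon is not special to the exponential function. It
holds for the periods of every function
\begin{equation}
 \label{eq:w}
 w(z)=e^{-Q(z)}(z-\alpha_1)^{\gamma_1}\cdots(z-\alpha_s)^{\gamma_s},
\end{equation}
where $Q\in K(z)$ has a pole at infinity and the $\gamma_i$ are rational.
Up to a homography and a rational factor, these functions are the solutions
of all first order linear equations over $\bar\bQ(z)$ with rational
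exponents and an irregular singular point. Their periods include values of
confluent hypergeometric functions ($Q=z$), of the error function
($Q=z^2$), of Airy functions ($Q=z^3/3+az$) and of Bessel functions
($Q=z+a/z$). The multi-indices may have entries of both signs. At almost all
places, the forms \eqref{eq:forms} are replaced by $p$-adic sums of
divergent series, such as $\cE_p$.

We also show that the result becomes false for $Q=0$. For the exponential
function itself, we obtain a form of Roy's theorem in which the Archimedean
constants no longer depend on $\alpha_1,\dots,\alpha_s$ or on $K$.

One step of the proof has the following consequence.

\begin{proposition}
\label{prop:length}
Let $f\in\bC[z]$ have $s\ge1$ distinct roots. The part of a path of steepest
descent for $|f|$ that lies in a disc of radius $\rho$ has length at most
$cs^3\rho$, where $c$ is an absolute constant.
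\end{proposition}

For paths in the convex hull of the roots, Roy obtained a bound proportional
to $\deg f$ \cite[\S5]{Ro1}. In \cite{Ro2} he replaced $\deg f$ by $2s$ for
paths that end on the boundary of the convex hull, and asked whether a bound
independent of the multiplicities holds in general. The proposition shows
that it does.

We do not know whether the exponent $2$ in our main theorem is optimal. Our
results do not give the logarithmic measures for $e^3$ and for Baker's
products that are suggested in \cite[\S1]{Ro1}.

We write $\bN=\{0,1,2,\dots\}$ and $\bN_+=\bN\setminus\{0\}$. The canonical
basis of $\bZ^s$ is $\ue_1,\dots,\ue_s$, and $\uun$ is its sum. Constants
implied by $\ll$ depend only on $w$ and on the place under consideration.

\section{Statement of the main result}
\label{sec:result}

Let $K$ be a number field of degree $d$. For each place $v$, the absolute
value $|\ |_v$ extends the usual or the $p$-adic one on $\bQ$. We denote by
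$K_v$ the completion, by $d_v$ the local degree and, if $v$ is ultrametric,
by $\cO_v$ the ring of integers of $K_v$. We put $\bC_v=\bC$ or $\bC_p$ and
fix an embedding $\bar K\subset\bC_v$ above $v$. The measure $\mu_v$ on
$K_v^r$ is Lebesgue measure if $v\mid\infty$, and the Haar measure with
$\mu_v(\cO_v^r)=1$ otherwise.

\subsection{Minima of adelic convex bodies}
An adelic convex body of $K^r$ is a product $\cC=\prod_v\cC_v$. For
$v\mid\infty$, the set $\cC_v$ is a compact, convex, balanced neighbourhood
of $0$ in $K_v^r$. For the other places it is an $\cO_v$-lattice, almost
always equal to $\cO_v^r$. The minimum $\lambda_i(\cC)$ is the least
$\lambda$ for which
$\prod_{v\mid\infty}\lambda\cC_v\times\prod_{v\nmid\infty}\cC_v$ contains
$i$ linearly independent points of $K^r$.

\subsection{Hermite approximations}
Let $S=\{\alpha_1,\dots,\alpha_s\}$ be a set of $s\ge1$ points of $K$. Let
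$Q\in K(z)$ have a pole of order $q\ge1$ at infinity and its other poles in
$S$. Define $w$ by \eqref{eq:w} with $\gamma_i\in\bQ$. Since the exponents
will be shifted by integers, we normalize them by
\[
 \gamma_i\in[0,1)\ \text{ if $\alpha_i$ is a pole of $Q$},\qquad
 \gamma_i\in(0,1]\cup\{-1\}\ \text{ otherwise}.
\]
Write $w'/w=B/A$ in lowest terms with $A$ monic. The set of roots of $A$ is
$S$, and its multiple roots are the finite poles of $Q$. Put
\[
 r=\deg B=\deg A+q-1,\qquad \cD=A\frac{d}{dz}+B,
\]
so that $(\cD h)w/A=(hw)'$. Let $\cR$ be the ring generated by $K[z]$ and
the $(z-\alpha_i)^{-1}$ with $\gamma_i\ne1$. The quotient
\[
 V=\cR/\cD\cR
\]
is a twisted de Rham cohomology space. We denote by $[G]$ the class of $G$,
and keep the same notation after extension of scalars.

Let $\cN$ be the set of all $\un\in\bZ^s$ such that $n_i\ge0$ when
$\gamma_i=1$, and $n_i\le0$ when $\gamma_i=-1$. For $\un\in\cN$, put
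$f_\un=\prod_i(z-\alpha_i)^{n_i}$. Then $\cD(f_\un h)=f_\un\cD_\un h$, where
\[
 \cD_\un=A\frac d{dz}+B_\un,\qquad
 B_\un=B+A\sum_{i=1}^s\frac{n_i}{z-\alpha_i}.
\]
The definition of $\cN$ ensures that the numbers
\begin{equation}
 \label{eq:Balpha}
 B_\un(\alpha_i)=
 \begin{cases}
 (\gamma_i+n_i)A'(\alpha_i)&\text{if $\alpha_i$ is a simple root of $A$,}\\
 B(\alpha_i)&\text{otherwise,}
 \end{cases}
\end{equation}
are not zero. The \emph{Hermite approximations of order $\un$} are the points
\[
 a_{\un,k}=[z^kf_\un]\in V\qquad(0\le k<r).
\]
The next statement is proved in the appendix.

\begin{proposition}
\label{prop:basis}
For each $\un\in\cN$, the points $a_{\un,k}$ form a basis of $V$. Moreover,
suppose that $f_\un P-g=\cD h$, where $h\in\cR$ and $P,g$ are polynomials of
degree $<r$. Then every finite pole of $h$ is a pole of $f_\un$, and
$h(\infty)=0$ unless $\infty$ is a pole of $f_\un$.
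\end{proposition}

We identify $V$ with the space of polynomials of degree $<r$, hence with
$K^r$, and we denote by $\Delta_\un$ the determinant of the $a_{\un,k}$. For
a polynomial $P$, let $\|P\|_v$ be the largest absolute value of its
coefficients. We define a norm on $V\otimes\bC_v$ by
\[
 \big\|[f_\un P]\big\|_{\un,v}=\|P\|_v\qquad(\deg P<r).
\]

Hermite's case is $Q=z$ and $\gamma_1=\dots=\gamma_s=1$. There $r=s$ and
$\cD h=(Ah)'-Ah$, and the numbers
\begin{equation}
 \label{eq:coord}
 x_i=\sum_{k\ge0}G^{(k)}(\alpha_i)\qquad(1\le i\le s)
\end{equation}
are coordinates of $[G]$. Euler's case is $w=ze^{-z}/(z+1)$. There $r=2$,
and the class of $G=x(z+1)-y(z+1)^2$ has the period
$\int_0^\infty Gw\,dz/A=x\cE_\infty-y$.

\subsection{Statement of the main result}
For each place $v$, we construct a finite set $\cP_v$ of linear forms on
$V\otimes\bC_v$, which we call the \emph{periods at $v$}. They depend only
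on $w$. They are of three kinds, according to the position of $v$ with
respect to a finite set of places $E$ defined in \S\ref{sec:good}.
\begin{itemize}
\item If $v\mid\infty$, then $v\in E$, and they are integrals
 $\int_\Gamma Gw\,dz/A$ (\S\ref{sec:arch}).
\item If $v\notin E$, they are the $v$-adic sums of the $r$ formal series
 given by Laplace's method (\S\ref{sec:good}). In Euler's case these are
 $x$ and $x\cE_p-y$.
\item At the other places, they express the obstructions to solving
 $\cD Y=G$ on certain affinoid subsets of $\bP^1$ (\S\ref{sec:bad}).
\end{itemize}
For $\un\in\cN$, put
\[
 \cC_{\un,v}=\Big\{x\in K_v^r\,;\ |L(x)|_v\le\max_{0\le k<r}|L(a_{\un,k})|_v
 \ \text{ for all }L\in\cP_v\Big\}.
\]

\begin{theorem}
\label{thm:main}
Let $\un\in\cN$ and $N=1+|n_1|+\dots+|n_s|$. Then
$\cC_\un=\prod_v\cC_{\un,v}$ is an adelic convex body which contains the
points $a_{\un,k}$ and has the following properties.
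\begin{itemize}
\item[(i)] If $v\in E$, then $\|x\|_{\un,v}\le c_vN^2$ for all
 $x\in\cC_{\un,v}$, where $c_v$ depends only on $w$ and $v$. In particular,
 \[
  (r!)^{-1}|\Delta_\un|_v\le\mu_v(\cC_{\un,v})^{1/d_v}
  \le(2c_vN^2)^r|\Delta_\un|_v .
 \]
\item[(ii)] If $v\notin E$, then $\cC_{\un,v}=\sum_k\cO_va_{\un,k}$. In
 particular, $\mu_v(\cC_{\un,v})^{1/d_v}=|\Delta_\un|_v$.
\end{itemize}
\end{theorem}

The points $a_{\un,k}$ lie in $\cC_{\un,v}$ by definition. So does their
balanced convex hull, or the lattice that they span, and this gives the
lower bounds. The content of the theorem is the bound for $\|x\|_{\un,v}$,
obtained with finitely many linear forms that do not depend on $\un$.

\begin{cor}
\label{cor:minima}
There is a constant $c>0$, independent of $\un$, such that
\[
 cN^{-g}\le\lambda_1(\cC_\un)\le\dots\le\lambda_r(\cC_\un)\le1,
 \qquad g=2\sum_{v\in E}\frac{d_v}{d}.
\]
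\end{cor}

\begin{proof}
The upper bound follows from Proposition \ref{prop:basis}. Let
$x=\sum y_ka_{\un,k}$ be a non-zero point of $K^r$ in the body dilated by
$\lambda$. The product formula, applied to a non-zero $y_k$, gives
$1\le\lambda^d\prod_{v\in E}(c_vN^2)^{d_v}$.
\end{proof}

In Hermite's case the method gives more. We then use the coordinates
\eqref{eq:coord}, and let $E$ consist of the Archimedean places and those at
which some $\alpha_i-\alpha_j$ with $i\neq j$ is not a unit. For
$\um\in\bN_+^s$, the approximations considered in \cite{Ro1} are the points
$a^\circ_{\um,k}=[f_{\um-\ue_k}]$ with $1\le k\le s$. Let
$\cC^\circ_{\um,v}$ be the set of $x\in K_v^s$ such that
$|L(x)|_v\le\max_k|L(a^\circ_{\um,k})|_v$ for each form $L$ in
\eqref{eq:forms} that is defined at $v$. It is contained in the component at
$v$ of Roy's body.

\begin{theorem}
\label{thm:exp}
Let $M=m_1+\dots+m_s$ and $x=\sum_ky_ka^\circ_{\um,k}\in\cC^\circ_{\um,v}$.
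Then
\[
 |y_k|_v\le
 \begin{cases}
  c(s)\,m_k&\text{if }v\mid\infty,\\
  p^3M&\text{if $v\in E$ and }v\mid p,\\
  1&\text{if }v\notin E,
 \end{cases}
\]
where $c(s)$ depends only on $s$. The same holds on Roy's body if $c(s)$ is
replaced by a constant depending on $\alpha_1,\dots,\alpha_s$.
\end{theorem}

This contains the volume estimates of \cite[Th\'eor\`eme 2.3]{Ro1}, with the
exponent $s$ in place of $2s-2$. The Archimedean constant in
\cite[Th\'eor\`eme 8.1]{Ro1} grows exponentially with the diameter of $S$,
and tends to infinity when two of three or more points merge. Here the
product formula gives
\[
 \lambda_1(\cC^\circ_\um)\ge\frac1{c(s)M}
 \prod_{v\in E,\ v\mid p}(p^3M)^{-d_v/d},
\]
which involves the points only through $s$ and $E$.

Finally, Theorem \ref{thm:main} needs the irregular singular point. Suppose
that $Q=0$ and that the $\gamma_i$ are positive rational numbers. Take
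$\cR=K[z]$ and $\cN=\bN^s$. Then $r=s-1$, and the $a_{\un,k}$ still form a
basis of $V$.

\begin{theorem}
\label{thm:fuchs}
In this situation, suppose that $s\ge3$. Let $v$ be a place above a prime
$p>s$, at which the $\alpha_i$ and $\gamma_i$ are integral and the
differences $\alpha_i-\alpha_j$ $(i\ne j)$ are units. Then there is no
finite set of linear forms $\cP_v$ for which
$\cC_{\un,v}=\sum_k\cO_va_{\un,k}$ for all $\un$.
\end{theorem}

Roy estimates volumes by means of trees and a semi-resultant. We instead
recover $P$ from the periods of $[f_\un P]$, by solving a differential
equation and applying Cauchy's formula. The use of paths of steepest descent
and of the Cauchy--Crofton formula comes from \cite{Ro1}. The pairing of
descending and ascending paths in \S\ref{sec:arch} is the classical duality
of Lefschetz thimbles; see \cite{BE} for the underlying homology. The new
point there is uniformity in $\un$, which comes from \S\ref{sec:paths}.
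Section \ref{sec:annuli} rests on Robba's work on equations of rank one
\cite{Rb}. Pad\'e approximants attached to first order operators are also
studied by Kawashima \cite{Ka}, with a view to linear independence.

Theorem \ref{thm:main} is proved in \S\S\ref{sec:good}--\ref{sec:bad},
Theorem \ref{thm:exp} in \S\ref{sec:exp}, and Theorem \ref{thm:fuchs} in
\S\ref{sec:fuchs}. When a place is fixed, we often omit it from the notation.

\section{The ultrametric places outside $E$}
\label{sec:good}

The polynomial $AQ'$ has degree $r$. Its set of roots $\Xi\subset\bar K$
consists of the simple roots of $A$ and the zeros of $Q'$. For $\xi\in\Xi$,
write
\[
 Q(z)-Q(\xi)=\kappa t^\nu,\qquad t=(z-\xi)+\cdots\in\bar K[[z-\xi]].
\]
If $\xi=\alpha_i$, put $\gamma=\gamma_i$ and $n_\xi=n_i$. Otherwise put
$\gamma=1$ and $n_\xi=0$. Up to a constant factor, we have formally
\[
 w\,dz/A=e^{-\kappa t^\nu}t^{\gamma-1}u(t)\,dt,\qquad u\in1+t\bar K[[t]].
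\]
Let $0\le j<\nu$, with $j\ne\nu-1$ if $\xi\notin S$. The number of such $j$
is the multiplicity of $\xi$ in $AQ'$, so there are $r$ pairs $(\xi,j)$. For
each pair, choose a non-zero sequence $(\sigma_k)$ in $\bar K$, supported on
the class of $j$ modulo $\nu$, such that
\begin{equation}
 \label{eq:sigma}
 \nu\kappa\,\sigma_{k+\nu}=(k+\gamma)\sigma_k .
\end{equation}
Here $k$ runs over $\bN$ if $\gamma=1$, and over $\bZ$ otherwise. No term in
this class vanishes, except those with $k>1$ when $\gamma=-1$ and
$j\equiv1 \pmod\nu$. So, if $k(\un)$ is the least $k\ge n_\xi$ in the class,
then $\sigma_{k(\un)}\ne0$ for all $\un\in\cN$.

Let $E$ consist of the Archimedean places and of those at which one of the
following conditions fails.
\begin{itemize}
\item The $\gamma_i$, the points of $\Xi\cup S$, and the coefficients of $A$,
 $B$ and of all the series $t$ and $u$ are integral.
\item The leading coefficient of $B$, the numbers $\nu$ and $\kappa$, and the
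 differences between distinct points of $\Xi\cup S$ are units.
\end{itemize}
The series $t$ and $u$ are algebraic, so $E$ is finite by Eisenstein's
theorem.

Let $v\notin E$ lie above $p$. By \eqref{eq:sigma}, we have
$|\sigma_{k+\nu}|\le|\sigma_k|$. Moreover $\sigma_k\to0$, because
$\gamma\in\bZ_p$ and $p\nmid\nu$. For $G\in\cR\otimes\bC_v$, the Laurent
series $Gu=\sum g_kt^k$ has bounded coefficients, and we put
\[
 \Phi_{\xi,j}(G)=\sum_kg_k\sigma_k .
\]
If $G=\cD h$, write $hAu\,dt/dz=\sum h_kt^{k+1}$. Then
\[
 Gu=\sum_kh_k\big((k+\gamma)t^k-\nu\kappa t^{k+\nu}\big).
\]
When $\gamma=1$, the only negative index that can occur is $k=-1$. It occurs
only for $\xi\notin S$, and then $\sigma_{\nu-1}=0$. So \eqref{eq:sigma}
gives $\Phi_{\xi,j}(\cD h)=0$. We let $\cP_v$ be the set of the $r$ linear
forms induced by the $\Phi_{\xi,j}$.

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Let $\cO$ be the ring of integers of $\bC_v$. At each $\xi\in\Xi$, the
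series $f_\un u/t^{n_\xi}$ is a unit of $\cO[[t]]$. Hence
\[
 \Psi(h)=\big(\Phi_{\xi,j}(f_\un h)/\sigma_{k(\un)}\big)_{\xi,j}
\]
defines a linear map $\cO[z]\to\cO^r$. By the Chinese remainder theorem, we
can prescribe $f_\un hu/t^{n_\xi}$ modulo any power of $t$, at all points
$\xi$ at once. So the image of $\Psi$ contains vectors congruent to those of
the canonical basis modulo the maximal ideal, and $\Psi$ is onto.

Since $B_\un$ has integral coefficients and a unit as leading coefficient,
$\cO[z]$ is the sum of $\cD_\un\cO[z]$ and of the polynomials of degree
$<r$. The map $\Psi$ vanishes on the first summand. It therefore maps the
second one, which is free of rank $r$, isomorphically onto $\cO^r$. Thus
\[
 \|x\|_\un=\max_{\xi,j}|\Phi_{\xi,j}(x)|/|\sigma_{k(\un)}|,
\]
and $\cC_{\un,v}$ is the unit ball of this norm in $K_v^r$.
\end{proof}

\section{Paths of steepest descent}
\label{sec:paths}

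In this section, $R\in\bC(z)$ is a quotient of coprime polynomials of degree
at most $r$, with $r\ge1$. We suppose that its residues are real and that
$R\,dz$ has a pole at infinity. Outside the poles of $R$, there is then a
harmonic function $\varphi$ with $d\varphi=\Re(R\,dz)$. Its \emph{critical
values} are its values at the zeros of $R$.

A \emph{trajectory} is a solution of $dz/d\tau=\pm1/R(z)$ that avoids the
zeros and poles. Along it, $d\varphi/d\tau=\pm1$. A \emph{path of steepest
descent} is a path made of trajectories and zeros of $R$, on which $\varphi$
strictly decreases. A line is \emph{exceptional} if $\Im(R\,dz)$ vanishes
identically on it. Through a point which is not a zero or a pole there
passes at most one exceptional line, so these lines form a null set.

\begin{theorem}
\label{thm:paths}
There is an absolute constant $c_0$ such that a path of steepest descent
meets each non-exceptional line in at most $c_0r^3$ points. Its part in a
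disc of radius $\rho$ has length at most $\pi c_0r^3\rho$.
\end{theorem}

Proposition \ref{prop:length} is the case $R=f'/f$.

\begin{proof}
The second assertion follows from the first by the Cauchy--Crofton formula.
On a line, the real and imaginary parts of $R\,dz$ are given by rational
functions with numerators of degree at most $2r$, which vanish at the zeros
and poles of $R$ on the line. In particular, a level set of $\varphi$ meets
the line in at most $4r+1$ points, unless $\Re(R\,dz)$ vanishes identically
on it.

Cut a non-exceptional line at the zeros of those numerators that are not
identically zero. On each piece, $\varphi$ is constant or strictly monotone.
A piece of the first kind meets the path at most once. Cut the other pieces
again at the points where $\varphi$ takes a critical value. This produces
$O(r^2)$ points and open intervals. It suffices to show that each such
interval $\ell$ meets the path at most $4r+4$ times.

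The interval $I=\varphi(\ell)$ contains no critical value. Let $\Omega$ be
the component of $\varphi^{-1}(I)$ that contains $\ell$. For the metric
$|R\,dz|$, the poles and $\infty$ are at infinite distance. Hence a
primitive of $R\,dz$ with real part $\varphi$ has the path lifting property,
and maps the universal cover of $\Omega$ bijectively onto $I+i\bR$. Let
$Z(\tau+i\psi)$ be the resulting covering map $I+i\bR\to\Omega$. Its deck
transformations are translations in $\psi$. The part of the path in $\Omega$
lifts to a segment on which $\psi$ is constant, while $\psi$ is strictly
monotone on a lift of $\ell$. So, if $Z$ is injective, there is at most one
intersection.

Otherwise $Z$ has a least period $iT$ with $T>0$. If there are $k$
intersections, then $\psi$ varies by at least $(k-1)T$ on the lift of
$\ell$. Each curve $J_\tau=Z(\tau+i\bR)$ is a Jordan curve over which the
integral of $R\,dz$ is $iT$. So these curves surround a pole $\alpha$, with
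a common winding number $\pm1$. The holomorphic function
\[
 \log(Z(\zeta)-\alpha)\mp2\pi\zeta/T
\]
has period $iT$. By Cauchy's theorem, its mean over a vertical period does
not depend on $\tau$. The same is then true of its imaginary part
$\Theta=\arg(Z-\alpha)\mp2\pi\psi/T$.

The leading term of $R$ at $\alpha$ shows that $\Re(R\,dz)$ vanishes
identically on only finitely many lines through $\alpha$. Each of the others
meets $J_\tau$ at most $4r+1$ times. Hence the total variation of
$\arg(z-\alpha)$ on $J_\tau$ is at most $\pi(4r+1)$. It follows that
$\Theta$ stays within $\pi(4r+3)$ of its mean on the whole strip. On the
straight segment $\ell$, the function $\arg(z-\alpha)$ varies by at most
$\pi$. Thus $2\pi(k-1)\le\pi+2\pi(4r+3)$, and $k\le4r+4$.
\end{proof}

\section{The Archimedean components}
\label{sec:arch}

We fix $v\mid\infty$, view $K$ in $\bC$, and prove Theorem \ref{thm:main} (i)
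for this place.

\subsection*{Step 1. The periods}
An \emph{end} is either a simple root $\alpha_i$ of $A$ with $\gamma_i>0$, or
one of the open sectors at a pole of $Q$, finite or not, in which the
leading term of $Q$ has positive real part. Consider a path $\Gamma$ in
$\bC\setminus S$ that joins two ends, together with a branch of $w$ along
it. At a pole of $Q$, we require a limiting direction inside the sector. The
integral
\[
 L_\Gamma(G)=\int_\Gamma Gw\,dz/A
\]
converges for the $G\in\cR$ that are regular at the ends of $\Gamma$ of the
first kind. It vanishes on $\cD h$ for such $h$. So it defines a linear form
on $V\otimes\bC$. By Proposition \ref{prop:basis}, its value at $[f_\un P]$
is $L_\Gamma(f_\un P)$, provided that $n_i\ge0$ at those ends.

Let $b$ be the leading coefficient of $B$. Choose $u$ with
$\Im(bu^q)\ne0$, and draw the lines $\alpha_i+\bR u$. We let $\cP_v$ be the
set of the $L_\Gamma$ for which $\Gamma$ meets each of these lines at most
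$2c_0r^3$ times. This set is finite. Indeed, the lines cut the plane into
convex regions. By Cauchy's theorem, $L_\Gamma$ depends only on the two ends,
on the branch of $w$, and on the sequence of regions and of components of
the lines minus $S$ that $\Gamma$ visits.

\subsection*{Step 2. Two integrals}
Let $\un\in\cN$, and let $\epsilon\in\bC$ be small in terms of $w$ and $u$.
Put
\[
 F=f_\un we^{\epsilon z},\qquad \tilde B=B_\un+\epsilon A,\qquad
 R=F'/F=\tilde B/A .
\]
The residues of $R$ are the real numbers $\gamma_i+n_i$. So Theorem
\ref{thm:paths} applies with $\varphi=\log|F|$, and the lines of Step 1 are
not exceptional. Let $\beta_1,\dots,\beta_r$ be the roots of $\tilde B$. Put
$\delta(z)=\min_i|z-\alpha_i|$ and $\langle z\rangle=1+\delta(z)$.

\begin{lemma}
\label{lem:int}
For every trajectory $z(\tau)$ defined for $\tau>0$, we have
\[
 \int e^{-\tau}\frac{\langle z\rangle^{r-1}}{|A(z)|}\,|dz|\ll N
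 \qquad\text{and}\qquad
 \int e^{-\tau}\frac{|dz|}{\langle z\rangle}\ll1 .
\]
\end{lemma}

\begin{proof}
Let $D_j$ be the disc of centre $\beta_j$ and radius $\delta(\beta_j)/2$.
Suppose that $z$ lies outside all these discs, and let $\alpha_i$ be nearest
to $z$. Then
\begin{equation}
 \label{eq:outside}
 |z-\beta_j|\ge\delta(z)/3,\qquad |z-\beta_j|\ge|\alpha_i-\beta_j|/4
 \qquad(1\le j\le r).
\end{equation}
By \eqref{eq:Balpha}, we have $|\tilde B(\alpha_i)|\gg1$. Hence
$|\tilde B(z)|\gg\langle z\rangle^r\gg|A(z)|$. Since
$|dz|=|A/\tilde B|\,d\tau$, these points contribute $O(1)$ to both integrals.

The part of the trajectory in $D_j$ has length $\ll\delta(\beta_j)$, by
Theorem \ref{thm:paths}. It contributes $O(1)$ to the second integral. Its
contribution to the first is
\[
 \ll\delta(\beta_j)\langle\beta_j\rangle^{r-1}/|A(\beta_j)| .
\]
This is bounded unless $\beta_j$ lies in a small fixed neighbourhood of
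$\infty$ or of a multiple root of $A$. In that case, the equation
$\tilde B(\beta_j)=0$ gives
\[
 \langle\beta_j\rangle^r\ll|(B+\epsilon A)(\beta_j)|
 \le N|A(\beta_j)|/\delta(\beta_j),
\]
so the contribution is $O(N)$.
\end{proof}

\subsection*{Step 3. An inversion formula}
For all but finitely many $\epsilon$, the $\beta_j$ are distinct and depend
locally holomorphically on $\epsilon$. For $j\ne k$, the derivative of
$\log F(\beta_j)-\log F(\beta_k)$ with respect to $\epsilon$ is
$\beta_j-\beta_k\ne0$. So, for almost all $\epsilon$, none of the countably
many branches of this difference is real, and no trajectory joins two roots
of $\tilde B$. Fix such an $\epsilon$.

From each $\beta_j$ start two descending trajectories, which form a path
$\Gamma_j$, and two ascending ones, which form a path $\Gamma_j'$. They are
defined for all $\tau>0$. Since $\varphi$ tends to $\pm\infty$ along them,
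each tends to a point of $S\cup\{\infty\}$. The $\Gamma'_j$ are therefore
disjoint smooth curves, closed in $\bC\setminus S$.

A descending trajectory can tend to a simple root $\alpha_i$ of $A$ only if
$\gamma_i+n_i>0$, and then $\gamma_i>0$ and $n_i\ge0$. If it tends to a
multiple pole of $R\,dz$, it has a limiting direction on which the leading
term of $\log F$ is real \cite[\S7.4]{St}, hence negative. Thus $\Gamma_j$
joins two ends. By Theorem \ref{thm:paths}, it is one of the paths allowed
in Step 1.

Choose a branch of $F$ at $\beta_j$, and continue it along $\Gamma_j$ and
$\Gamma'_j$. For a polynomial $P$ of degree $<r$, put
$L_j(P)=\int_{\Gamma_j}PF\,dz/A$. Lemma \ref{lem:int} gives
\begin{equation}
 \label{eq:upper}
 |L_j(P)|\ll N\,|F(\beta_j)|\,\|P\| .
\end{equation}

\begin{lemma}
\label{lem:inversion}
With suitable orientations, the function
\[
 Y(z)=\sum_{j=1}^r\frac{L_j(P)}{2\pi i}\int_{\Gamma'_j}\frac{dt}{F(t)(t-z)}
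\]
satisfies $AY'+\tilde BY=P$ outside the closure of $\bigcup_j\Gamma'_j$.
\end{lemma}

\begin{proof}
The integrals converge absolutely by Lemma \ref{lem:int}. If
$z\notin S\cup\bigcup\Gamma'_j$, the descending trajectory $z(\tau)$ from $z$
is defined for all $\tau\ge0$. Put
\[
 Y_0(z)=\int_0^\infty e^{-\tau}(P/\tilde B)(z(\tau))\,d\tau .
\]
The truncated integrals are holomorphic in $z$, and they are $O(N\|P\|)$ by
Lemma \ref{lem:int}. So $Y_0$ is holomorphic and bounded. Differentiating
along the trajectory gives $AY_0'+\tilde BY_0=P$.

The tail of the integral from $\tau$ onwards is $O(e^{-\tau}N\|P\|)$. At
infinity, $P/\tilde B$ tends to $0$ and the speed $|1/R|$ is bounded. Hence
$Y_0(z)\to0$ as $z\to\infty$.

Being a solution of the equation, $Y_0$ continues analytically across
$\Gamma'_j$ from either side, and the jump is a constant multiple of $1/F$.
Near $\beta_j$, the two halves of $\Gamma_j$ lie on opposite sides of
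$\Gamma'_j$. On each half, $Y_0F$ is the integral of $PF/A$ from the
corresponding end. So the jump is $\pm L_j(P)/F$.

Now apply Cauchy's formula on a large disc, with small discs around the
$\alpha_i$ removed, and cut along the $\Gamma'_j$. The contributions of the
circles tend to $0$, and we get $Y_0=Y$.
\end{proof}

\subsection*{Step 4. Conclusion}
Take $k^2$ discs of radius $1/(8k)$ in the unit disc, with disjoint doubles.
If $\Gamma'_j$ meets more than one of them, it has length $\gg1/k$ in the
double of each disc that it meets. By Theorem \ref{thm:paths}, it thus meets
$O(k)$ of them. For a large fixed $k$, one of the discs avoids $S$ and all
the $\Gamma'_j$.

For $z$ in the concentric disc of half the radius and $t\in\Gamma_j'$, we
have $|t-z|\gg\langle t\rangle$. So Lemma \ref{lem:int} bounds $Y(z)$ and
$Y'(z)$ by a constant times $\sum_j|L_j(P)|/|F(\beta_j)|$. As
$\|\tilde B\|\ll N$, Lemma \ref{lem:inversion} yields
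\begin{equation}
 \label{eq:lower}
 \|P\|\ll N\sum_{j=1}^r\frac{|L_j(P)|}{|F(\beta_j)|}.
\end{equation}

Let $\epsilon$ tend to $0$. Along a subsequence, each $\beta_j$ converges to
a root of $B_\un$, and each $\Gamma_j$, with its branch of $w$, can be
deformed into a fixed path of Step 1. By dominated convergence, $L_j(P)$
tends to the value at $[f_\un P]$ of an element of $\cP_v$. The estimates
\eqref{eq:upper} and \eqref{eq:lower} remain true in the limit.

If $[f_\un P]\in\cC_{\un,v}$, then \eqref{eq:upper}, applied to the monomials
$z^k$, gives $|L_j(P)|\ll N|F(\beta_j)|$. Then \eqref{eq:lower} gives
$\|P\|\ll N^2$, as required. \qed

\section{The differential equation on ultrametric annuli}
\label{sec:annuli}

We now fix $v\mid p$ and work over $\bC_p$. Put $\delta_p=p^{-1/(p-1)}$. For
a centre $\alpha_i$, write $t=z-\alpha_i$ and
$|\sum g_kt^k|_\rho=\max|g_k|\rho^k$. This norm is multiplicative, and it
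extends to rational functions. Put
\[
 w_m=\frac{w^{(m)}}{m!\,w}\in K(z),\qquad
 \eta(\rho)=\max\Big\{0,\ \log\rho+\limsup_{m\to\infty}
 \frac{\log|w_m|_\rho}m\Big\}.
\]
So $\rho e^{-\eta(\rho)}$ is the generic radius of convergence of $w$. We use
the following two known facts, valid on an open annulus with centre
$\alpha_i$ that avoids $S$. They are the rank one cases of
\cite[Theorems 11.3.2 and 13.6.1]{Ke}.
\begin{itemize}
\item[(F1)] As a function of $\log\rho$, $\eta$ is convex and locally
 piecewise affine, with integer slopes.
\item[(F2)] If $\eta$ vanishes identically, then $B/A=a/t+u'/u$ for a
 constant $a$ and an invertible analytic function $u$ on the annulus.
\end{itemize}
Since $A^mw_m$ is a polynomial of degree at most $mr$, the slopes in (F1) are
bounded. So $\eta$ has only finitely many breaks.

Fix a finite set $\cT$ of positive radii. We require it to contain $1$, the
non-zero $|\alpha_i-\alpha_j|$, the breaks for each centre, one sufficiently
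small radius and one sufficiently large radius. An \emph{edge} is an annulus
$\rho_0<|z-\alpha_i|<\rho_1$, where $\rho_0,\rho_1$ are consecutive in
$\cT\cup\{0,\infty\}$. Distinct edges are disjoint. We fix one centre for
each of them.

An edge is \emph{resonant} if $B/A=u'/u$ for some invertible analytic
function $u$ on it. In that case, the kernel of $\cD$ on any subannulus is
spanned by $1/u$. We then put $\phi=A/(tu)$, and let $\res(G)$ be the
constant term of $G/\phi$. On the other edges, we put $\res(G)=0$ and
$\phi=1$.

\begin{lemma}
\label{lem:edge}
On each edge there is a linear operator $J$ on analytic functions such that
$\cD JG=G-\res(G)\phi$ and
\[
 |JG|_\rho\ll\epsilon^{-1}\max\{1,\rho\}^{-r}
 \max\{|G|_{2^{-\epsilon}\rho},|G|_{2^{\epsilon}\rho}\}
\]
whenever $0<\epsilon\le1$ and
$\rho_0<2^{-\epsilon}\rho<2^{\epsilon}\rho<\rho_1$. If the edge is not
resonant, $\cD$ is injective on each of its open subannuli.
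\end{lemma}

\begin{proof}
Suppose first that $\rho_1=\infty$, or that $\rho_0=0$ and the centre is a
multiple root of $A$. By the choice of the extreme radii, $B$ has no zero on
the edge and $|A/B|_\rho<\rho$. So $\cD=B(1+(A/B)\,d/dt)$ is inverted by a
geometric series, and $|JG|_\rho=|G/B|_\rho$.

Suppose next that $\rho_0=0$ and the centre is a simple root of $A$, or that
$\eta=0$ on the edge. Then $B/A=a/t+u'/u$, by \eqref{eq:w} in the first case
and by (F2) in the second. The coefficient of $1/t$ in $B/A$ is a sum of some
$\gamma_j$, and that in $u'/u$ is an integer. So $a\in\bQ$. If $a\in\bZ$, we
absorb $t^a$ in $u$ and take $a=0$; this is the resonant case. We have
\[
 \cD y=\frac{A}{tu}\Big(t\frac d{dt}+a\Big)(uy).
\]
Define $uJG$ by dividing the coefficient of $t^k$ in $tuG/A$ by $k+a$, and
omitting the term with $k+a=0$. The estimate follows from three facts:
$|k+a|^{-1}\ll1+|k|_\infty$, the norms $|u|_\rho$ and $|A|_\rho$ are
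monomials in $\rho$, and $|t/A|_\rho$ is bounded.

In the remaining case, $0<\rho_0<\rho_1<\infty$ and $\eta$ is affine and
positive. Put $\nabla=A^{-1}\cD$. We claim that, on any subannulus,
\begin{equation}
 \label{eq:coercive}
 \eta(\rho)\,|y|_\rho\le\rho\,|\nabla y|_\rho .
\end{equation}
Let $y\ne0$ and $\theta>\rho|\nabla y/y|_\rho$. Let $t_0$ be a generic point
of radius $\rho$ in a complete extension of $\bC_p$. Thus
$|h(t_0+x)|=|h|_\rho$ for $|x|<\rho$ and every analytic function $h$ on the
subannulus. We have
\[
 \sum_mw_m(t_0)x^m=\frac{y(t_0)}{y(t_0+x)}
 \exp\int_0^x\frac{\nabla y}{y}(t_0+x')\,dx' .
\]
For $|x|\le\rho e^{-\theta}$, the term of degree $k$ in the integral has
absolute value at most $k\theta e^{-k\theta}\le1/e<\delta_p$. So the series
converges there, and $\eta(\rho)\le\theta$. This proves
\eqref{eq:coercive}. It gives injectivity, and also the required estimate,
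because $\eta(\rho)\gg\epsilon$.

For surjectivity we use Robba's device of passing to a power of $\nabla$.
Given $\rho$, let $m$ be least with $|w_m|_\rho\rho^m>1$. In the identity
\[
 \frac{\nabla^m}{m!}=\sum_{j=0}^mw_j\frac{(d/dt)^{m-j}}{(m-j)!},
\]
the terms with $j<m$ have operator norm less than $|w_m|_{\rho'}$, for all
$\rho'$ near $\rho$. Hence
$|\nabla^my|_{\rho'}=|m!\,w_m|_{\rho'}|y|_{\rho'}$. Since
$\nabla^k1=k!\,w_k$ and $|k!|^{1/k}\to\delta_p$, this gives
\[
 \eta(\rho')=\log\big(\rho'\,|m!\,w_m|_{\rho'}^{1/m}/\delta_p\big).
\]
As $\eta$ is affine, $w_m$ has no zero with $|t|=\rho$. So a geometric series
inverts $\nabla^m$ on a thin closed annulus around this circle, and $\nabla$
is onto there. The local solutions agree on overlaps by \eqref{eq:coercive}.
We take $J=\cD^{-1}$.
\end{proof}

\section{The remaining ultrametric components}
\label{sec:bad}

We keep the notation of \S\ref{sec:annuli} and complete the proof of Theorem
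\ref{thm:main} (i). Let $\un\in\cN$ be non-zero, and write $f=f_\un$.

\subsection*{Step 1. Cutting along a level of $|f|$}
The \emph{vertex values} are the numbers $|f|_\rho$ for all centres
$\alpha_i$ and all $\rho\in\cT$. At a point outside $S$ and outside the
edges, $|f|$ equals a vertex value. On an edge, $|f|_\rho$ is a constant
times $\rho^k$ with $-N<k<N$.

Call $c\in p^{\bQ}$ \emph{regular} if no vertex value lies in $[c/2,2c]$. For
such $c$, the affinoids
\[
 U^-=\{|f|\le c\},\qquad U^+=\{|f|\ge c\}
\]
cover $\bP^1$. Their intersection $C$ is a union of circles $|t|=\rho$, one
in each of certain edges, which we call the \emph{cut edges}. Lemma
\ref{lem:edge} applies on these circles with $\epsilon=1/N$. The \emph{type}
of $(\un,c)$ consists of the list of cut edges and the list of pairs
$(i,\rho)$ whose vertex value is less than $c$. There are finitely many
types.

Every analytic function $y$ on $C$ has a decomposition
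\[
 y=y^-+y^+,\qquad \sup_{U^\pm}|y^\pm|\le\sup_C|y|,
\]
where $y^\pm$ is analytic on $U^\pm$ and the term defined at $\infty$
vanishes there. To see this, we may suppose $y$ supported on one circle.
Take the part of its Laurent series with exponents $\ge0$ on the inner side,
and the opposite of the remaining part on the outer side. This defines one
function on $U^-$ and one on $U^+$. They differ by $\pm y$ on that circle and
agree on the others.

Functions on $U^-$ and $U^+$ that agree on $C$ glue to a function on
$\bP^1$, so the decomposition is unique. If $y$ is analytic on the whole of
the cut edges, then $y^\pm$ extend to these edges and depend only on $y$ and
on the type.

To measure polynomials, fix an open disc $\Omega$ of radius $1$, contained in
the circle $|z-\alpha_1|=1$ and disjoint from $S$. It avoids the edges, and
lies in $U^-$ or in $U^+$. For $\deg P<r$, the norms $\|P\|$ and
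$\sup_\Omega|P|$ are equivalent. Also, for $y$ analytic on $\Omega$, we have
$\sup_\Omega|\cD_\un y|\ll\sup_\Omega|y|$ uniformly in $\un$, and likewise
for $\cD$.

\subsection*{Step 2. The obstructions}
Let $G\in\cR$ have no finite pole in $U^-$. If $\infty\in U^-$, suppose also
that $\deg G<r$. On the cut edges we have $G=\cD JG+\psi$, where
$\psi=\res(G)\phi$. The functions
\[
 G-\cD(JG)^--\psi^-\ \text{ on }U^-,\qquad
 \cD(JG)^++\psi^+\ \text{ on }U^+
\]
agree on $C$. They define a polynomial $\Pi(G)$ of degree $<r$.

For a resonant cut edge $\cA$, let $y_\cA$ equal $1/u$ on $\cA$ and $0$ on
the other cut edges. In the same way, $\cD y_\cA^+=-\cD y_\cA^-$ is a
polynomial of degree $<r$. Let $W$ be the span of these polynomials, and put
\[
 Z(c)=\{g\in V\otimes\bC_p\,;\ \Pi(g)\in W\text{ and }\res(g)=0
 \text{ on each cut edge}\}.
\]
Here $g$ is viewed as a polynomial of degree $<r$. These linear conditions
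depend only on the type. We make two observations.
\begin{itemize}
\item[(a)] Suppose that $G=\cD Y$, where $Y$ is analytic on $\{|f|\le c'\}$
 for some $c'>c$, and $Y(\infty)=0$ if $\infty\in U^-$. Then $\res(G)=0$ on
 each cut edge, and $\Pi(G)\in W$. Indeed, on a resonant edge,
 $G/\phi=t(uY)'$ has no constant term. So $JG-Y$ is a combination of the
 $y_\cA$, and $Y^+=0$.
\item[(b)] If $g\in Z(c)$, write $\Pi(g)=\sum\kappa_\cA\cD y_\cA^+$. Then
 $Y=(Jg-\sum\kappa_\cA y_\cA)^-$ satisfies $\cD Y=g$ on $U^-$ and on the cut
 edges.
\end{itemize}
Together they show that $Z(c')\subseteq Z(c)$ for regular $c<c'$.

\begin{lemma}
\label{lem:two}
Let $c$ be regular.
\begin{itemize}
\item[(i)] For $g\in Z(c)$, we have $\|g\|_\un\ll Nc^{-1}\|g\|$.
\item[(ii)] If a linear form $L$ vanishes on $Z(c)$, then
 $|L(x)|\ll Nc\,\|L\|\,\|x\|_\un$ for all $x$. Here $\|L\|$ is the largest
 absolute value of the coefficients of $L$ on $\bC_p^r$.
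\end{itemize}
\end{lemma}

\begin{proof}
(i) As there are finitely many types, it suffices to treat a fixed $g$ and a
fixed function $Y$ as in (b). On a cut edge, $Y=Jg$ or $Y=Jg+\kappa/u$. The
function $1/u$ is bounded on a resonant edge, unless this edge is a punctured
disc around a point $\alpha_i$ with $\gamma_i=1$. In that case $n_i>0$, so
$\alpha_i\in U^-$. Then $Y$ is analytic at $\alpha_i$. So is $Jg$ by
construction, and therefore $\kappa=0$. Hence Lemma \ref{lem:edge} gives
$\sup_C|Y|\ll N$.

Put $H=Y/f$ on $C$, so that $\cD_\un H=g/f$ and $\sup_C|H|\ll N/c$. The
functions $\cD_\un H^-$ on $U^-$ and $g/f-\cD_\un H^+$ on $U^+$ define a
polynomial $P$ of degree $<r$. Evaluating on $\Omega$ gives $\|P\|\ll N/c$.
The functions $Y-fH^-$ on $U^-$ and $fH^+$ on $U^+$ define a rational
function $h$ whose poles are poles of $f$. So $h\in\cR$, and $\cD h=g-fP$.
Thus $\|g\|_\un=\|P\|\ll N/c$.

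(ii) Write $x=[fP]=[g]$, with $P$ and $g$ of degree $<r$. We may suppose
$\|P\|=1$. By Proposition \ref{prop:basis}, observation (a) applies to
$fP-g$. So $\res(g)=\res(fP)$ and $\Pi(g)\equiv\Pi(fP)$ modulo $W$. On $C$ we
have $|J(fP)|\ll Nc$ and $|\res(fP)\phi|\ll c$. Evaluating on $\Omega$ gives
$\|\Pi(fP)\|\ll Nc$.

On a resonant cut edge, $|\res(fP)|\le|fP/\phi|_\rho$ for every radius $\rho$
of the edge. If $1/\phi$ is bounded, we use the circle in $C$ and get
$|\res(fP)|\ll c$. Otherwise the edge is a punctured disc around a point
$\alpha_i$ with $\gamma_i=-1$. Then $n_i<0$, and we get the same bound by
letting $\rho$ tend to $\rho_1$.

Finally, $L$ factors through the map
$g\mapsto(\Pi(g)\bmod W,(\res(g))_\cA)$, whose kernel is $Z(c)$. There are
only finitely many such maps, so the estimate follows.
\end{proof}

\subsection*{Step 3. Conclusion}
There are at most $s|\cT|$ vertex values. So we can choose regular numbers
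\[
 c_1<c_1'<c_2<c_2'<\dots<c_l<c'_l,\qquad l\le s|\cT|,\qquad c_j'\ll c_j,
\]
such that every vertex value lies in some interval $(c_j,c'_j)$. Two regular
numbers with no vertex value between them have the same type. Hence
$Z(c'_j)=Z(c_{j+1})$. Letting $c$ tend to $0$ in Lemma \ref{lem:two} (ii)
shows that $Z(c_1)$ is the whole space. Letting $c$ tend to $\infty$ in part
(i) shows that $Z(c'_l)=0$. We get a chain
\[
 V\otimes\bC_p=Z(c_1)\supseteq Z(c'_1)\supseteq\dots\supseteq Z(c'_l)=0 .
\]

Only finitely many chains occur as $\un$ varies. For each one, fix an adapted
basis $g_1,\dots,g_r$, with dual basis $L_1,\dots,L_r$. We let $\cP_v$ be the
union of these dual bases.

For the chain attached to $\un$ and for each $k$, there is an index $j$ such
that $g_k\in Z(c_j)$ and $L_k$ vanishes on $Z(c'_j)$. If $x\in\cC_{\un,v}$,
Lemma \ref{lem:two} gives $|L_k(x)|\ll Nc'_j$ and $\|g_k\|_\un\ll N/c_j$.
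Since $x=\sum L_k(x)g_k$, we conclude that $\|x\|_\un\ll N^2$. The case
$\un=0$ is clear, because $\cP_v$ spans the dual space. This completes the
proof of Theorem \ref{thm:main}. \qed

\section{A special case}
\label{sec:exp}

We prove Theorem \ref{thm:exp}. Here $w=Ae^{-z}$. Put $\un=\um-\uun$. Then
$x=[f_\un P]$, where
\[
 \frac PA=\sum_{k=1}^s\frac{y_k}{z-\alpha_k}.
\]

\subsection*{The Archimedean places}
We use the notation of \S\ref{sec:arch}, so that
$R=\epsilon-1+\sum m_i/(z-\alpha_i)$. The ends are the $\alpha_i$ and one
sector at infinity, and $w/A$ is entire. Hence every $L_\Gamma$ is a multiple
of one of the forms \eqref{eq:forms}. We claim that, along any trajectory,
\begin{equation}
 \label{eq:uniform}
 \int e^{-\tau}\frac{|dz|}{\delta(z)}\le c_1(s).
\end{equation}
The discs $D_j$ contribute $O(s^4)$, by Theorem \ref{thm:paths}. Let $z$ lie
outside them, and put $\delta=\delta(z)$. Some circle with centre $z$ and
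radius in $[2\delta,3\delta]$ stays at distance at least $\delta/(3s)$ from
$S$. The residues of $R$ inside it have sum at least $1$. So
$|R(\zeta)|\ge1/(3\delta)$ at some point $\zeta$ of the circle. By
\eqref{eq:outside},
\[
 \Big|\frac{R(\zeta)}{R(z)}\Big|
 =\prod_j\Big|\frac{\zeta-\beta_j}{z-\beta_j}\Big|
  \prod_i\Big|\frac{z-\alpha_i}{\zeta-\alpha_i}\Big|
 \le10^s(1+9s)^s .
\]
Thus $|dz|/\delta(z)\le3(100s)^s\,d\tau$ at $z$, and \eqref{eq:uniform}
follows.

By \eqref{eq:uniform}, we have
$|L_j(A/(z-\alpha_k))|\le2c_1(s)|F(\beta_j)|$. The curves $\Gamma'_j$ stay
away from $S$, since $F$ vanishes there. So we may evaluate Lemma
\ref{lem:inversion} at $\alpha_k$. This gives $y_k=m_kY(\alpha_k)$, and hence
\[
 |y_k|\le c_1(s)\,m_k\sum_j|L_j(P)|/|F(\beta_j)| .
\]
We let $\epsilon$ tend to $0$ as before. For $x\in\cC^\circ_{\um,v}$, we
obtain $|y_k|\le2s\,c_1(s)^2m_k$.

Roy's body differs from $\cC^\circ_{\um,v}$ only in its bound for $|x_i|$,
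which is a constant times $(M-1)!$. So it remains to check that the largest
$i$-th coordinate of the points $a^\circ_{\um,k}$ is $\gg(M-1)!$ in absolute
value. It is not zero, because these points form a basis. Write
$f_{\um-\ue_1}(\alpha_i+t)=\prod_{j<M}(t+\xi_j)$. The $i$-th coordinate of
$a^\circ_{\um,1}$ is $(M-1)!\sum_l\pi_l/l!$, where $\pi_l$ is the mean of the
products of $l$ of the $\xi_j$ with distinct indices. The $\xi_j$ are
bounded, and $\pi_l=\pi_1^l+O(1/M)$ for each fixed $l$. So the sum is
$\exp(\pi_1)+o(1)$, which stays away from $0$ as $M\to\infty$.

\subsection*{The ultrametric places}
It suffices to treat Roy's body. For $v\notin E$, the assertion follows from
\cite[Th\'eor\`eme 2.3 (iii)]{Ro1}. For $v\in E$, we use a form of Mahler's
duality between the two types of Hermite approximants \cite{Ma}:
\begin{equation}
 \label{eq:dual}
 y_k=m_k\sum_{i=1}^sx_i\operatorname*{Res}_{z=\alpha_i}
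 \frac{e^{z-\alpha_i}}{f_{\um+\ue_k}(z)} .
\end{equation}
To check it for $x=a^\circ_{\um,l}$, let $H$ be the sum of $f_{\um-\ue_l}$
and all its derivatives. Near $\alpha_i$,
\[
 x_ie^{z-\alpha_i}=H(z)+\int_{\alpha_i}^ze^{z-t}f_{\um-\ue_l}(t)\,dt .
\]
The residues of $H/f_{\um+\ue_k}$ have sum $0$. The integral contributes only
when $i=k=l$, and it then gives the residue $1/m_k$. This proves
\eqref{eq:dual}.

By \cite[Th\'eor\`eme 9.2]{Ro1}, there is a rooted forest on $S$ with the
following property. Put $\rho_\beta=\delta_p$ if $\beta$ is a root, and
$\rho_\beta=|\alpha-\beta|<\delta_p$ if $\beta$ is a successor of $\alpha$.
Then $\beta$ and its descendants are exactly the points of $S$ in the disc
$|z-\beta|<\rho_\beta$. In these two cases, put $\xi_\beta=x_\beta$ and
$\xi_\beta=x_\beta-x_\alpha e^{\beta-\alpha}$ respectively. Then
\[
 x_i=\sum_{|\alpha_i-\beta|<\rho_\beta}\xi_\beta e^{\alpha_i-\beta}.
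\]
The inequalities that define Roy's body give
$|\xi_\beta|\le p^3M|f_\um|_{\rho_\beta}$, the norm being centred at $\beta$.
In \eqref{eq:dual}, the coefficient of $m_k\xi_\beta$ is the sum of the
residues of $e^{z-\beta}/f_{\um+\ue_k}$ in the above disc. Its absolute value
is at most
$\rho_\beta/|f_{\um+\ue_k}|_{\rho_\beta}\le1/|f_\um|_{\rho_\beta}$. Hence
$|y_k|\le p^3M$. \qed

\section{Equations without an irregular singular point}
\label{sec:fuchs}

We prove Theorem \ref{thm:fuchs}. Let $M(\gamma,\un)$ be the matrix whose
columns are the $a_{\un,k}$, and put
$\Lambda(\gamma,\un)=M(\gamma,\un)\cO_v^r$. By the appendix,
\[
 M(\gamma,\um+\un)=M(\gamma,\um)M(\gamma+\um,\un).
\]
Moreover, $M(\gamma,\un)$ is a rational function of $\gamma$, regular and
invertible at $\gamma=\uun$. So, for a given $\un$,
\begin{equation}
 \label{eq:copy}
 \Lambda(\gamma,\um+\un)=M(\gamma,\um)\Lambda(\uun,\un)
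\end{equation}
as soon as $\gamma+\um$ is $p$-adically close enough to $\uun$. Such
$\um\in\bN^s$ exist because $\gamma\in\bZ_p^s$.

Call a lattice $\Lambda$ of the family $(\Lambda(\gamma,\un))_\un$ a
\emph{node} if there are vectors $u_1,\dots,u_s$, any $r$ of which form a
basis of $\Lambda$, such that each lattice
$\Lambda_i=\Lambda+\cO_vp^{-1}u_i$ belongs to the family.

Suppose that a set $\cP_v$ as in the theorem exists. We claim that there are
then only finitely many nodes up to homothety. A finite-dimensional normed
space over $K_v$ has an orthogonal basis, so we may suppose that the forms
have coefficients in $K_v$. The dual of each $\Lambda(\gamma,\un)$ is
generated by multiples of these forms, and thus has a basis made of such
multiples. Hence each $\Lambda(\gamma,\un)$ has a basis whose vectors lie on
a fixed finite set of lines. For a node, one vector of such a basis of
$\Lambda_i$ generates $\Lambda_i/\Lambda$, and a multiple of it is congruent
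to $u_i$ modulo $p\Lambda$. So we may take the $u_i$ on these lines. After
multiplying them by units, we have $u_1+\dots+u_s=0$. The $s$ lines then
determine $\Lambda$ up to homothety, which proves the claim.

For $\gamma=\uun$, we have $\cD h=(Ah)'$. The map
$[H']\mapsto(H(\alpha_j))_j$ identifies $V$ with $K^s/K\uun$, and
$\Lambda(\uun,0)$ with $\cO_v^s/\cO_v\uun$. Let $q_v$ be the order of the
residue field, and put $n=p(q_v-1)$. The lattice $\Lambda(\uun,(n-1)\ue_i)$
is spanned by the vectors
\[
 \frac1{n+k}\big((\alpha_j-\alpha_i)^{n+k}\big)_j\qquad(0\le k<r).
\]
Without the factors $1/(n+k)$, these form a basis of $\Lambda(\uun,0)$. So
this lattice is $\Lambda(\uun,0)+\cO_vp^{-1}u_i$, where $u_i$ is congruent to
$-\ue_i$ modulo the maximal ideal. Thus $\Lambda(\uun,0)$ is a node of its
own family. By \eqref{eq:copy}, there is $k\ge1$ such that
$\Lambda(\gamma,\um)$ is a node whenever $\gamma+\um\equiv\uun\pmod{p^k}$.

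Let $\un\in p^k\bN^s$. By \eqref{eq:copy} again, the pair
$(\Lambda(\uun,0),\Lambda(\uun,\un))$ is carried by a linear map onto a pair
of nodes of the family attached to $\gamma$. So, by the claim, the ratio
\[
 \|M(\uun,\un)\|^r/|\det M(\uun,\un)|
\]
takes only finitely many values. Now take $\un=(n_1,n_2,0,\dots,0)$ with
$n_1=p^k$ and $n_1+n_2=p^{k+l}$. Up to units,
$\int_{\alpha_1}^{\alpha_2}f_\un\,dz$ and, by \eqref{eq:det},
$\det M(\uun,\un)$ are equal to
\[
 \frac{n_1!\,n_2!}{(n_1+n_2+1)!}\qquad\text{and}\qquad
 \frac{n_1!\,n_2!}{(n_1+n_2+s-1)!}.
\]
Both have absolute value $p^l$. So the ratio is at least $p^{l(r-1)}$. Since
$r\ge2$ and $l$ is arbitrary, this is a contradiction. \qed

\appendix
\section{Recurrence relations}

We prove Proposition \ref{prop:basis}. Formula \eqref{eq:det} below extends
Mahler's determinant \cite{Ma}. Formulas of this kind are known in much
greater generality \cite{LS}.

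The operator $\cD_\un$ raises the degree of a non-zero polynomial by exactly
$r$. This is also true in the situation of Theorem \ref{thm:fuchs}, where the
leading coefficient of $\cD_\un z^k$ is $k+\sum(\gamma_i+n_i)>0$. So the
classes of the $z^kf_\un$ with $0\le k<r$ form a basis of
\[
 V_\un=f_\un K[z]/\cD(f_\un K[z]).
\]
Suppose that $\un$ and $\un+\ue_i$ belong to $\cN$. Since
$B_\un=\cD_\un1$, the natural map $V_{\un+\ue_i}\to V_\un$ has the same
matrix as multiplication by $z-\alpha_i$ on $K[z]/(B_\un)$. It is bijective
by \eqref{eq:Balpha}. As $\cR$ is the directed union of the $f_\un K[z]$,
each map $V_\un\to V$ is bijective. This proves the first assertion. It also
gives
\begin{equation}
 \label{eq:det}
 \Delta_{\un+\ue_i}=(-1)^r\,\frac{B_\un(\alpha_i)}{b_\un}\,\Delta_\un ,
\end{equation}
where $b_\un$ is the leading coefficient of $B_\un$.

Suppose now that $h\in\cR$ has a pole of order $k\ge1$ at $\alpha_i$. Then
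$\gamma_i<1$, and $\cD h$ has a pole of the same order. Indeed, the leading
coefficient is multiplied by $(\gamma_i-k)A'(\alpha_i)$ at a simple root of
$A$, and by $B(\alpha_i)$ at a multiple root. At infinity, we have
$\deg\cD h=\deg h+r$ for $h\ne0$. The second assertion follows.

\end{document}
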